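\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bC}{\mathbf{C}}

\begin{document}

\title{Fundamental Limits of Data Rebalancing:\\ From Replicated Storage to Erasure-Coded Storage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When nodes leave a distributed database, the survivors must exchange data to restore its redundancy and its balance. For $r$-fold replication over a broadcast link, Krishnan, Lalitha and Natarajan showed that the optimal load is $1/(r-1)$ transmitted symbols per lost symbol. In this work, we determine the optimal load when the data is erasure coded. For every linear $(n,k)$ maximum distance separable (MDS) code, every number of nodes, and up to $n-k$ simultaneous removals, it is exactly $k/(n-k)$. This is below the value $(n-1)/(n-k)$ of optimal regenerating codes, and ordinary Reed--Solomon codes attain it. An example first shows how stripes that have lost different positions can be repaired through their sum. A general scheme is then given, together with a converse that covers all placements and all nonlinear and interactive protocols. We further show that, for a single removal, every linear code of storage overhead $r$ has load at least $1/(r-1)$, with equality if and only if the code is semistable.
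\end{abstract}

\section{Introduction}

A distributed database spreads its contents evenly over many nodes, with enough redundancy to survive the loss of a few of them. Nodes fail or are reclaimed, and a replacement is not always available. The remaining nodes must then recreate the lost content and share it among themselves. This operation is called rebalancing, and its main cost is the traffic that it generates.

Krishnan, Lalitha and Natarajan \cite{KLN} formulated rebalancing as an information theoretic problem. There are $K$ nodes on a common broadcast link, every bit is stored at $r$ of them, and all nodes store the same amount. After a node is removed, these two properties must be restored on the other $K-1$ nodes. The load is the amount transmitted divided by the amount lost. Using coded multicasts of the kind introduced for caching \cite{MN}, they achieved the load $1/(r-1)$ and proved it optimal. Later works treated random placements \cite{SK} and cyclic placements \cite{VCKK}, and put the converse in a general framework for data exchange \cite{umbrella}.

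All of these results assume replication. Large systems commonly use erasure codes instead, storing the $n$ symbols of each codeword, or stripe, on $n$ of the $K$ nodes. To our knowledge the optimal rebalancing load has remained open in this case. The available solution is to repair each stripe on its own. For an $(n,k)$ MDS code and one removed node, this has load $k$ with conventional decoding, and at best $(n-1)/(n-k)$ with regenerating codes \cite{Dimakis}. The arguments for replication do not carry over directly. The scheme needs receivers that store the interfering data outright, and the converse counts the copies of each bit.

In this work, we show that the optimal load of every linear MDS code is $k/(n-k)$, for all $K$ and for any number of removals that the code can tolerate. In terms of the storage overhead $r=n/k$, this is again $1/(r-1)$. We then consider arbitrary linear codes, including array codes and codes with locality. None of them does better than $1/(r-1)$, and we characterize those that attain it. A variant of the scheme needs no broadcast link, and gives every linear MDS code the load $(n-1)/(n-k)$ over point-to-point links.

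Section \ref{sec:pre} states the model and reviews the existing results and the tools that we use. Section \ref{sec:example} explains the scheme through an example, and Section \ref{sec:main} states the main results. The general scheme and the converse are given in Sections \ref{sec:scheme} and \ref{sec:converse}, and Section \ref{sec:conclusion} closes with the questions that remain. Two supporting proofs are in the appendices.

\section{Known Results and Preliminaries}
\label{sec:pre}

We first extend the model of \cite{KLN} to coded storage. We then review the two existing families of schemes, and introduce the property of a code that will decide its load.

\subsection{Codes, Placements and Loads}

Let $\F=\F_q$ and $I_n=\{1,\ldots,n\}$. Entropies and message lengths are measured in $q$-ary units. A linear code $\mathcal{C}$ of length $n$ maps a data vector $D\in\F^B$ to the symbols
\[
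C_i=\Phi_iD\in\F^\alpha,\qquad i\in I_n,
\]
where each matrix $\Phi_i$ has rank $\alpha$ and the $n$ symbols together determine $D$. The code is scalar if $\alpha=1$. We write $k=B/\alpha$, which need not be an integer, and assume that the overhead $r=n/k$ exceeds $1$. The code is MDS if $k$ is an integer and any $k$ symbols determine $D$. Replication is the MDS code with $k=1$.

The database holds $F$ independent uniform data vectors $\bD=(D_1,\ldots,D_F)$. Stripe $s$ consists of the symbols $C_{s,i}=\Phi_iD_s$. A \emph{placement} assigns to each stripe an injective map $\pi_s$ from $I_n$ to the $K$ nodes, and $C_{s,i}$ is stored at node $\pi_s(i)$. The placement is \emph{balanced} if all nodes store the same number of symbols.

Suppose that $e\leq K-n$ nodes are removed from a balanced database, so that the amount lost is $\Lambda=e\,n\alpha F/K$. Let $Y_j$ be the content of a surviving node $j$. A rebalancing protocol chooses any balanced placement on the survivors, under which node $j$ is to store $Z_j$. The survivors then make a sequence of broadcasts $X=(X_1,X_2,\ldots)$, whose number, senders and lengths do not depend on the data. Each broadcast is an arbitrary function of its sender's content and of the earlier broadcasts. At the end, $Z_j$ must be a function of $(Y_j,X)$ for every survivor $j$. The \emph{load} is the total length of the broadcasts divided by $\Lambda$.

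\begin{definition}
The optimal load $L_e^*(\mathcal{C},K)$ is the infimum of the numbers $L$ with the following property: for some $F$ and some balanced placement, the removal of any $e$ nodes can be rebalanced with load at most $L$. It is infinite if there is no such number.
\end{definition}

\subsection{Existing Schemes for Replicated Storage}

For replication, the result of \cite{KLN} reads
\begin{align}
L_1^*=\frac{1}{r-1}.\label{eq:KLN}
\end{align}
Consider $r=3$. Suppose that node 1 stores two items $x$ and $y$, that node 2 stores $y$ and must acquire $x$, and that node 3 stores $x$ and must acquire $y$. The single broadcast $x+y$ serves both. The placement of \cite{KLN} arranges all lost data in such groups. It also has the same structure after rebalancing as before, so the scheme can be applied repeatedly. The converse, like those in \cite{LMYA,umbrella}, is an induction on sets of nodes that store and demand uncoded bits.

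\subsection{Existing Schemes for Erasure-Coded Storage}

One lost symbol of an MDS stripe can be regenerated at a new node by downloading $(n-1)/(n-k)$ symbols, and no less \cite{Dimakis}. This requires a suitably designed code, such as that of Ye and Barg \cite{YB}, in which each helper sends a sum of symbols from several Reed--Solomon codewords. If $u$ symbols of a stripe are regenerated together by broadcast, the bound becomes $(n-u)/(n-k)$ per lost symbol \cite{HSC}. Cooperative repair \cite{ShumHu} is the point-to-point counterpart.

Closest to our scheme is the broadcast repair of partial failures, studied by Gerami, Xiao and Skoglund \cite{GXS} and by Mital \emph{et al.} \cite{Mital}. There one file is stored on $n$ nodes, and a given set of nodes lose part of their contents. With $k$ intact helpers and $n-k$ damaged nodes, the minimum storage point in \cite{Mital} costs $k/(n-k)$ per lost symbol. These works do not consider stripes placed on different sets of nodes, and their bounds do not apply to such databases.

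\subsection{Semistable Codes and Two Tools}

For a subspace $V\subseteq\F^B$, define its weight as
\[
w(V)=\sum_{i=1}^n\dim\Phi_iV.
\]
The whole space has weight $n\alpha=rB$.

\begin{definition}
The code $\mathcal{C}$ is semistable if $w(V)\geq r\dim V$ for every subspace $V\subseteq\F^B$.
\end{definition}

For a scalar code, this says that every subcode of dimension $d$ is supported on at least $dn/k$ positions. The notion, and the filtration used in Section \ref{sec:filtration}, are studied for scalar codes in \cite{Randriam}.

The first tool is the entropy form of the Brascamp--Lieb inequality over a finite field; see \cite{CDKSY,Christ}. A short proof is included in Appendix A.

\begin{lemma}\label{lem:BL}
Let $\Psi_1,\ldots,\Psi_n$ be linear maps on a finite-dimensional $\F$-space, and let $\rho\geq0$ satisfy $\sum_i\dim\Psi_iV\geq\rho\dim V$ for every subspace $V$. Then every random vector $D$ in this space satisfies $\sum_iH(\Psi_iD)\geq\rho H(D)$.
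\end{lemma}

The second tool is the characterization of matrix spaces of full non-commutative rank \cite{FR,IQS,DM}.

\begin{lemma}\label{lem:nc}
Let $\K$ be an algebraically closed field, and let $\mathcal{B}$ be a linear space of linear maps between two $\K$-spaces of the same finite dimension. Suppose that for every subspace $\mathcal{W}$ of the domain, the span of $\{\beta(x):\beta\in\mathcal{B},\,x\in\mathcal{W}\}$ has dimension at least $\dim\mathcal{W}$. Then $\K^{d\times d}\otimes\mathcal{B}$ contains an invertible map for some $d\geq1$.
\end{lemma}

Neither tool is needed for MDS codes.

\section{An Observation and a Code Example}
\label{sec:example}

With an MDS code and $k\geq2$, a node that stores one symbol of a stripe knows no other symbol of it. It thus appears to have nothing with which to cancel interference. However, a sum of stripes is again a codeword. Once this codeword is known, each node can compute the sum of the symbols in its own position, and there it does store the interfering terms.

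Consider the $(4,2)$ code $(x,\,y,\,x+y,\,x+2y)$ over $\F_3$, on $K=5$ nodes. Two of the stripes are placed as follows.
\[
\begin{array}{c|ccccc}
 &\text{node }1&\text{node }2&\text{node }3&\text{node }4&\text{node }5\\ \hline
\text{stripe }1&x_1&y_1&-&x_1+2y_1&x_1+y_1\\
\text{stripe }2&x_2&y_2&x_2+y_2&-&x_2+2y_2
\end{array}
\]
When node 5 is removed, node 3 must acquire $x_1+y_1$, and node 4 must acquire $x_2+2y_2$. Nodes 1 and 2 broadcast
\[
x_1+x_2\qquad\text{and}\qquad y_1+y_2.
\]
Node 3 adds the two broadcasts and subtracts $x_2+y_2$. Node 4 adds the first to twice the second and subtracts $x_1+2y_1$. Two symbols are recovered from two transmissions. The load is therefore $1$, against $2$ for conventional decoding and $3/2$ for a regenerating code.

Without a broadcast link, nodes 1 and 2 can send their sums to node 3, which forwards $(x_1+x_2)+2(y_1+y_2)$ to node 4. The load is then $3/2$.

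Two features of the placement were used. The stripes lost different positions, and they end up with the same assignment of positions to nodes. We shall see that one placement provides such groups for all stripes and all removals, and that no other placement or protocol is more efficient.

\section{The Optimal Rebalancing Load}
\label{sec:main}

A placement is called \emph{uniform} if every injective map from $I_n$ to the nodes is used by the same number of stripes. A uniform placement is balanced.

\begin{theorem}\label{thm:MDS}
Let $\mathcal{C}$ be a linear $(n,k)$ MDS code over any finite field, scalar or not, and let $1\leq e\leq\min(n-k,K-n)$. Then
\[
L_e^*(\mathcal{C},K)=\frac{k}{n-k}.
\]
This load is achieved from a uniform placement by a linear non-interactive protocol, which moves no surviving symbol and leaves the placement uniform. The lower bound remains valid for nonlinear MDS codes, and for protocols that may re-encode each stripe with any other $(n,k)$ MDS code.
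\end{theorem}

The case $k=e=1$ is (\ref{eq:KLN}). The range of $e$ is the largest possible, since $n$ nodes must remain and each stripe must keep $k$ symbols. The next theorem shows that no linear code of the same overhead has a smaller load.

\begin{theorem}\label{thm:linear}
Let $\mathcal{C}$ be any linear code of length $n$ and overhead $r>1$, and let $K>n$. Then
\[
L_1^*(\mathcal{C},K)\geq\frac{1}{r-1},
\]
and equality holds if and only if $\mathcal{C}$ is semistable. In that case the load is achieved by a protocol with the properties listed in Theorem \ref{thm:MDS}.
\end{theorem}

In the \emph{point-to-point} version of the model, each message has one predetermined receiver, and a node knows only its own content and the messages that it has received. The following corollary is proved in Appendix B.

\begin{corollary}\label{cor:p2p}
In the point-to-point model, the load $(n-1)/(n-k)$ is achievable for every linear MDS code with $e$ as in Theorem \ref{thm:MDS}, and for every semistable code with $e=1$. For MDS codes this load is optimal when $K-e=n$. For MDS codes and arbitrary $K$, the load is at least
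\begin{align}
\sup_{0<p<1}\frac{\Pr[\mathrm{Bin}(n-1,p)<k]}{1-p},\label{eq:p2p}
\end{align}
so $(n-1)/(n-k)$ is optimal to within a factor $1+o(1)$ as $n\to\infty$ with $k/n$ fixed.
\end{corollary}

A convenient test for semistability is the following. Suppose that $\mathcal{J}_1,\ldots,\mathcal{J}_b$ are information sets, that is, sets of $k$ positions that determine the data, and that each position lies in exactly $a$ of them. Then $b/a=r$, and summing $\sum_{i\in\mathcal{J}_h}\dim\Phi_iV\geq\dim V$ over $h$ gives $w(V)\geq r\dim V$. We illustrate the results on a few codes.
\begin{itemize}
\item A $(14,10)$ Reed--Solomon code has optimal load $5/2$ for up to four removals. For one removal, conventional decoding has load $10$, and a regenerating code has load $13/4$.
\item A scalar code with a transitive automorphism group passes the test, by taking the orbit of one information set. Cyclic codes and Reed--Muller codes thus have $L_1^*=k/(n-k)$.
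\item The $(16,12)$ local reconstruction code of \cite{Azure} has two local groups of seven symbols and two global parities. It corrects one erasure in each local group together with any two others. Partition the positions into four sets that meet these three parts in $(2,2,0)$, $(2,2,0)$, $(2,1,1)$ and $(1,2,1)$ positions. Their complements pass the test, so $L_1^*=3$, whereas a local repair costs $6$.
\item The code $(x,x,x,y,y)$ has $r=5/2$ and is not semistable. Proposition \ref{prop:linear} below gives $L_1^*\geq7/10$, which exceeds $1/(r-1)=2/3$.
\end{itemize}

\section{The Rebalancing Scheme}
\label{sec:scheme}

We describe the new placement first, and then the transmissions for one group of stripes. Two lemmas supply the coding coefficients, after which the groups are assembled.

\subsection{The Placement Strategy}
\label{sec:placement}

Start from a uniform placement with $N$ stripes for each injective map. The integer $N$ is chosen so that all divisions below are exact. Write $(x)_u=x(x-1)\cdots(x-u+1)$, and let $\mathcal{R}$ be the set of removed nodes.

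A stripe placed by $\pi$ loses the positions $\mathcal{E}=\pi^{-1}(\mathcal{R})$; let $u=|\mathcal{E}|$. A \emph{completion} of $\pi$ is an injective map $\pi'$ from $I_n$ to the survivors that agrees with $\pi$ outside $\mathcal{E}$. There are $(K-e-n+u)_u\geq1$ completions. Divide the $N$ stripes placed by $\pi$ equally among them. This defines the new placement.

For given $\pi'$ and $\mathcal{E}$, exactly $(e)_u$ maps $\pi$ lose $\mathcal{E}$ and have $\pi'$ as a completion. Hence the number of stripes with new map $\pi'$ and lost positions $\mathcal{E}$ is
\begin{align}
N_u=N\,\frac{(e)_u}{(K-e-n+u)_u},\label{eq:Nu}
\end{align}
which depends only on $u$. Every $\pi'$ receives $\sum_u\binom{n}{u}N_u$ stripes, so the new placement is uniform.

Uniformity can also be kept when an empty node is added. For each $\pi$ and each $i$, send symbol $i$ of $N/(K+1)$ stripes to the new node, using disjoint sets of stripes for different $i$. Every injective map into the $K+1$ nodes then has $N(K+1-n)/(K+1)$ stripes. Only the content of the new node is transmitted, which is optimal because that content is uniformly distributed. For suitably divisible $F$, our schemes can therefore follow any finite sequence of admissible removals and additions.

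\subsection{The Transmission Strategy}

A \emph{batch} is a set of $M$ stripes with the same new map $\pi'$. Within a batch we refer to node $\pi'(i)$ as node $i$. Let $\mathcal{S}_i\subseteq I_M$ be the set of stripes that have lost position $i$. Let $\bC_i$ be the $M\times\alpha$ matrix whose rows are the $i$-th symbols of the stripes. Node $i$ knows the rows of $\bC_i$ outside $\mathcal{S}_i$, and needs those in $\mathcal{S}_i$.

\begin{definition}
Let $G$ be a $b\times M$ matrix over $\F$, and let $G_i$ consist of its columns indexed by $\mathcal{S}_i$. We say that $G$ resolves the batch if the following conditions hold.
\begin{enumerate}
\item Each $G_i$ has full column rank.
\item For full-rank $(b-|\mathcal{S}_i|)\times b$ matrices $P_i$ with $P_iG_i=0$, the map
\begin{align}
\Delta\longmapsto\big(P_1\Delta\Phi_1^{\mathsf T},\ldots,P_n\Delta\Phi_n^{\mathsf T}\big)\label{eq:map}
\end{align}
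is a bijection from $\F^{b\times B}$ to $\prod_i\F^{(b-|\mathcal{S}_i|)\times\alpha}$.
\end{enumerate}
\end{definition}

Given such a matrix, each node $i$ broadcasts $P_iG\bC_i$. It can do so because the columns of $P_iG$ indexed by $\mathcal{S}_i$ are zero.

\begin{lemma}\label{lem:batch}
If $G$ resolves a batch, these broadcasts deliver all its lost symbols. Their total length is $\alpha bk$, and the amount lost in the batch is $\alpha b(n-k)$.
\end{lemma}

\begin{proof}
Stack the data vectors of the batch as the rows of a matrix, and let $\Delta$ be the product of $G$ with this matrix. Then $G\bC_i=\Delta\Phi_i^{\mathsf T}$, so the broadcasts are the image of $\Delta$ under (\ref{eq:map}). Every node therefore recovers $\Delta$. Node $i$ computes $G\bC_i$ and subtracts the contribution of the rows that it knows. What remains is $G_i$ times the missing rows, and it determines them by the first condition.

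Since (\ref{eq:map}) is a bijection, the total length is $\alpha\sum_i(b-|\mathcal{S}_i|)=bB=\alpha bk$. It follows that $\alpha\sum_i|\mathcal{S}_i|=\alpha b(n-k)$.
\end{proof}

\subsection{Two Auxiliary Lemmas}

Both lemmas use the following standard reduction. After fixing a basis of $\F_{q^\tau}$ over $\F$, multiplication by an element of $\F_{q^\tau}$ is a $\tau\times\tau$ matrix over $\F$. Replacing each entry of a matrix in this way is called \emph{expanding} it. Expansion preserves invertibility.

\begin{lemma}\label{lem:MDSbatch}
Let $\mathcal{C}$ be MDS, let $\mathcal{A}\subseteq I_n$ have $n-k$ elements, let $1\leq u\leq n-k$, and let $q^\tau\geq\binom{n-k}{u}$. Consider a batch that consists, for each $u$-subset $\mathcal{E}$ of $\mathcal{A}$, of $\tau$ stripes whose lost positions are exactly $\mathcal{E}$. Then some matrix resolves this batch.
\end{lemma}

\begin{proof}
Let $\mu=\binom{n-k-1}{u-1}$, and choose distinct elements $\theta_{\mathcal{E}}\in\F_{q^\tau}$. Let $G$ be the expansion of the Vandermonde matrix with columns $(1,\theta_{\mathcal{E}},\ldots,\theta_{\mathcal{E}}^{\mu-1})^{\mathsf T}$, so that $b=\mu\tau$.

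A position $i\in\mathcal{A}$ lies in exactly $\mu$ of the sets $\mathcal{E}$. Thus $G_i$ is square and invertible, and $P_i$ has no rows. For $i\notin\mathcal{A}$, the set $\mathcal{S}_i$ is empty and we take $P_i$ to be the identity. The map (\ref{eq:map}) now sends each row of $\Delta$ to the $k$ symbols outside $\mathcal{A}$ of its codeword. It is a bijection by the MDS property.
\end{proof}

For $u=1$ one may simply take $\tau=1$ and let $G$ be a row of ones, as in Section \ref{sec:example}.

\begin{lemma}\label{lem:ssbatch}
Let $\mathcal{C}$ be semistable. There is an integer $c\geq1$ such that some matrix resolves every batch that consists, for each $i\in I_n$, of $c$ stripes that have lost only position $i$.
\end{lemma}

\begin{proof}
It suffices to find integers $a<b$ and $a\times b$ matrices $P_i$ over $\F$ for which $\Delta\mapsto(P_i\Delta\Phi_i^{\mathsf T})_{i}$ is a bijection. Indeed, surjectivity forces each $P_i$ to have rank $a$. We can then take $c=b-a$, let the columns of $G_i$ be a basis of $\ker P_i$, and put $G=[G_1,\ldots,G_n]$.

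Let $\K$ be the algebraic closure of $\F$. We first show that the code stays semistable over $\K$. Consider $g(V)=w(V)-r\dim V$ on the subspaces of $\K^B$. Since $\Phi_i(V+V')=\Phi_iV+\Phi_iV'$ and $\Phi_i(V\cap V')\subseteq\Phi_iV\cap\Phi_iV'$, we have
\[
g(V+V')+g(V\cap V')\leq g(V)+g(V').
\]
The minimizers of $g$ are therefore closed under sums, and there is a unique largest one. The coordinatewise map $x\mapsto x^q$ preserves $g$, so it fixes this subspace. The reduced echelon basis of the subspace then has entries in $\F$, and semistability over $\F$ shows that the minimum of $g$ is nonnegative.

Write $r=b_0/a_0$ with positive integers $a_0,b_0$. Let $\mathcal{B}$ be the space of all maps
\[
\K^{b_0\times B}\to(\K^{a_0\times\alpha})^n,\qquad\Delta\mapsto(P_i\Delta\Phi_i^{\mathsf T})_{i},\qquad P_i\in\K^{a_0\times b_0}.
\]
The two sides have the same dimension $b_0B=a_0n\alpha$. Given a subspace $\mathcal{W}$ of the domain, let $V\subseteq\K^B$ be spanned by the transposed rows of its members, so that $\dim\mathcal{W}\leq b_0\dim V$. Choose one $P_i$ with a single nonzero entry, and let the others be zero. Such choices show that the images of $\mathcal{W}$ span all tuples whose $i$-th matrix has its transposed rows in $\Phi_iV$. This span has dimension
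\[
a_0w(V)\geq a_0r\dim V=b_0\dim V\geq\dim\mathcal{W}.
\]
By Lemma \ref{lem:nc}, some $\K^{d\times d}\otimes\mathcal{B}$ contains an invertible map. Such a map has the same form, with matrices $P_i$ of size $da_0\times db_0$.

The entries of these matrices lie in some $\F_{q^\tau}$. Expand the $P_i$, and write each entry of $\Delta$ as a column of $\tau$ coordinates. Right multiplication by $\Phi_i^{\mathsf T}$ keeps its form, because $\Phi_i$ has entries in $\F$. We obtain a bijection over $\F$ with $a=\tau da_0$ and $b=\tau db_0$.
\end{proof}

For a code that passes the test in Section \ref{sec:main}, the matrices are explicit: $P_i$ selects the rows $h$ for which $i\in\mathcal{J}_h$.

\subsection{The Correctness of the Scheme}

\begin{prop}\label{prop:ach}
The load $k/(n-k)=1/(r-1)$ is achievable for MDS codes with $e$ as in Theorem \ref{thm:MDS}, and for semistable codes with $e=1$.
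\end{prop}

\begin{proof}
Use the placement of Section \ref{sec:placement}, and fix a new map $\pi'$. Stripes that have lost nothing need no transmission.

Let $\mathcal{C}$ be MDS. For each $\mathcal{E}$ with $1\leq u=|\mathcal{E}|\leq e$, divide the $N_u$ stripes in (\ref{eq:Nu}) equally among the $\binom{n-u}{k}$ sets $\mathcal{A}\supseteq\mathcal{E}$ of size $n-k$. Such sets exist because $e\leq n-k$. For fixed $\mathcal{A}$ and $u$, all $u$-subsets of $\mathcal{A}$ contribute the same number of stripes. These stripes thus split into batches of the kind in Lemma \ref{lem:MDSbatch}.

Let $\mathcal{C}$ be semistable and $e=1$. Each position is lost by $N_1$ stripes, so the stripes split into batches of the kind in Lemma \ref{lem:ssbatch}.

In both cases every damaged stripe lies in exactly one batch. By Lemma \ref{lem:batch}, each batch is repaired with $k/(n-k)$ transmitted symbols per lost symbol.
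\end{proof}

\section{The Converse}
\label{sec:converse}

The converse compares two quantities. The transcript is produced by the survivors, so it must reveal a certain amount about their old contents. The new contents are spread over the nodes by the code, which limits how much it can reveal about them. The first fact is expressed by the following lemma, in which sums over $j$ range over the survivors.

\begin{lemma}\label{lem:speak}
For every rebalancing protocol and every function $U$ of the data,
\[
H(X\mid U)\leq\sum_jH(Y_j\mid U)-\sum_jH(Z_j\mid X,U).
\]
\end{lemma}

\begin{proof}
By the chain rule, $I(X;Y_j\mid U)=\sum_tI(X_t;Y_j\mid X_{<t},U)$. If $j$ is the sender of $X_t$, the $t$-th term equals $H(X_t\mid X_{<t},U)$, and all other terms are nonnegative. Summing over $j$ gives $H(X\mid U)\leq\sum_jI(X;Y_j\mid U)$. Finally, $H(Y_j\mid X,U)\geq H(Z_j\mid X,U)$, since $Z_j$ is a function of $(Y_j,X)$.
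\end{proof}

\subsection{The Converse for MDS Codes}

\begin{prop}\label{prop:MDS}
Suppose that the survivors store a total amount of at most $n\alpha F-\Lambda$. Suppose that after the protocol each $D_s$ is represented by $n$ functions $C_{s,1},\ldots,C_{s,n}$ of $D_s$, stored at distinct survivors, any $k$ of which determine $D_s$. Then $H(X)\geq\Lambda/(r-1)$.
\end{prop}

\begin{proof}
A node stores at most one symbol of each stripe. Apply the chain rule to $Z_j$ in the order of the stripes, and condition in addition on the earlier data vectors. This gives
\begin{align}
\sum_jH(Z_j\mid X)\geq\sum_{s=1}^F\sum_{i=1}^nH(C_{s,i}\mid X,D_{<s}).\label{eq:stripes}
\end{align}
Each of the $n$ cyclic intervals of $k$ positions determines $D_s$, and each position lies in $k$ of them. Hence the inner sum is at least $(n/k)H(D_s\mid X,D_{<s})$. As $X$ is a function of $\bD$,
\[
\sum_jH(Z_j\mid X)\geq rH(\bD\mid X)=r\big(BF-H(X)\big).
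\]
Lemma \ref{lem:speak} with constant $U$ now gives $H(X)\leq n\alpha F-\Lambda-rBF+rH(X)$. Since $rB=n\alpha$, the claim follows.
\end{proof}

The total length of the broadcasts is at least $H(X)$. Neither linearity nor any relation between the old and new codes was used. Propositions \ref{prop:ach} and \ref{prop:MDS} thus prove Theorem \ref{thm:MDS}.

\subsection{The Converse for All Linear Codes}
\label{sec:filtration}

A general code may protect some parts of the data more heavily than others, so we separate it into layers. Put $V_0=\F^B$. As long as $V_{m-1}\neq0$, choose a subspace $V_m\subsetneq V_{m-1}$ that maximizes
\[
r_m=\frac{w(V_{m-1})-w(V_m)}{d_m},\qquad d_m=\dim V_{m-1}-\dim V_m.
\]
The process ends with some $V_{\bar m}=0$. We record three properties.
\begin{enumerate}
\item We have $w(V_{\ell-1})=\sum_{m\geq\ell}r_md_m$. In particular $\sum_mr_md_m=rB$, while $\sum_md_m=B$.
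\item We have $r_m\geq r_{m+1}$, since otherwise $V_{m+1}$ would have been a better choice than $V_m$. Also $r_{\bar m}>0$, since the code is injective.
\item If $V_m\subseteq V\subseteq V_{m-1}$, maximality gives $w(V_{m-1})-w(V)\leq r_m(\dim V_{m-1}-\dim V)$, and therefore
\begin{align}
w(V)-w(V_m)\geq r_m(\dim V-\dim V_m).\label{eq:layer}
\end{align}
\end{enumerate}

\begin{prop}\label{prop:linear}
If $r_{\bar m}\leq1$, then $L_1^*(\mathcal{C},K)=\infty$. Otherwise
\begin{align}
L_1^*(\mathcal{C},K)\geq\frac{1}{n\alpha}\sum_{m=1}^{\bar m}\frac{d_mr_m}{r_m-1}.\label{eq:HN}
\end{align}
\end{prop}

\begin{proof}
Let $D_s^m$ be the class of $D_s$ modulo $V_m$, and let $\bD^m=(D_1^m,\ldots,D_F^m)$. Let $C_{s,i}^m$ be the class of $C_{s,i}$ modulo $\Phi_iV_m$. It is a function of $D_s^m$, and it determines $C_{s,i}^{m-1}$. Define $Z_j^m$ by replacing each symbol $C_{s,i}$ in $Z_j$ with $C_{s,i}^m$.

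Fix a balanced placement, and consider a protocol for the removal of node $x$. Write $h_m(x)=I(X;\bD^m\mid\bD^{m-1})$, so that $H(X\mid\bD^{\ell-1})=\sum_{m\geq\ell}h_m(x)$. We apply Lemma \ref{lem:speak} with $U=\bD^{\ell-1}$.

The symbols at one node belong to different stripes, so
\begin{align}
\sum_jH(Y_j\mid\bD^{\ell-1})=F\,w(V_{\ell-1})-\Lambda_\ell(x),\label{eq:old}
\end{align}
where $\Lambda_\ell(x)$ is the sum of $\dim\Phi_iV_{\ell-1}$ over the symbols $C_{s,i}$ stored at $x$.

For the new contents, apply the chain rule first over the layers and then, as in (\ref{eq:stripes}), over the stripes:
\begin{align*}
\sum_jH(Z_j\mid X,\bD^{\ell-1})&\geq\sum_{m\geq\ell}\sum_jH(Z_j^m\mid X,\bD^{m-1})\\
&\geq\sum_{m\geq\ell}\sum_{s=1}^F\sum_{i=1}^nH(C_{s,i}^m\mid X,\bD^{m-1},D^m_{<s}).
\end{align*}
Fix the values of the conditioning variables in the last sum. Then $D_s^m$ lies in a known translate of $V_{m-1}/V_m$. Up to a known translation, $C_{s,i}^m$ is its image under the map
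\[
V_{m-1}/V_m\to\Phi_iV_{m-1}/\Phi_iV_m
\]
induced by $\Phi_i$. By (\ref{eq:layer}), these maps satisfy the hypothesis of Lemma \ref{lem:BL} with $\rho=r_m$. The sum over $i$ is thus at least $r_mH(D_s^m\mid X,\bD^{m-1},D^m_{<s})$, and summing over $s$ gives
\begin{align}
\sum_jH(Z_j\mid X,\bD^{\ell-1})\geq\sum_{m\geq\ell}r_m\big(Fd_m-h_m(x)\big).\label{eq:new}
\end{align}

Substituting (\ref{eq:old}) and (\ref{eq:new}) in Lemma \ref{lem:speak} yields $\sum_{m\geq\ell}(r_m-1)h_m(x)\geq\Lambda_\ell(x)$. Now sum over the $K$ choices of $x$, and let $h_m=\sum_xh_m(x)$. Each symbol is lost for exactly one $x$, so
\begin{align}
\sum_{m\geq\ell}(r_m-1)h_m\geq F\sum_{m\geq\ell}r_md_m,\qquad\ell=1,\ldots,\bar m.\label{eq:tails}
\end{align}
For $\ell=\bar m$ the right side is positive. Hence protocols for all $x$ can exist only if $r_{\bar m}>1$.

In that case put $c_0=0$ and $c_\ell=1/(r_\ell-1)$, which is a nondecreasing sequence. Multiply (\ref{eq:tails}) by $c_\ell-c_{\ell-1}$ and sum over $\ell$ to obtain
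\[
\sum_mh_m\geq F\sum_m\frac{d_mr_m}{r_m-1}.
\]
The left side is at most the total length of the $K$ protocols. Each removal loses the amount $n\alpha F/K$. The average of the $K$ loads, and hence the largest one, is therefore at least the right side of (\ref{eq:HN}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
The function $y/(y-1)$ is strictly convex for $y>1$, and the $r_m$ have mean $r$ under the weights $d_m/B$. By Jensen's inequality, the right side of (\ref{eq:HN}) is at least
\[
\frac{B}{n\alpha}\cdot\frac{r}{r-1}=\frac{1}{r-1},
\]
with equality only if every $r_m$ equals $r$. If $\mathcal{C}$ is not semistable, some proper subspace $V$ has $w(V)<r\dim V$. Then $r_1>r$, so $L_1^*$ is either infinite or strictly larger than $1/(r-1)$. If $\mathcal{C}$ is semistable, Proposition \ref{prop:ach} attains the bound.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

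We determined the optimal rebalancing load of MDS-coded databases, for any number of nodes and any tolerable number of removals. The formula $1/(r-1)$, known for replication, holds with $r$ equal to the storage overhead. For a single removal it is a lower bound for every linear code, and it is attained exactly by the semistable codes. Among these codes, neither locality nor a regenerating structure changes the load.

Three questions remain. We do not know the exact load of every linear code that is not semistable. In the point-to-point model, our bounds need not meet for fixed $n$ when $K-e>n$. Finally, the uniform placement uses $K!/(K-n)!$ different maps, which is polynomial in $K$ for a fixed code but large in practice. It would be useful to know how closely the optimal load can be approached with few stripes, as studied for replication in \cite{VCKK}.

\section*{Appendix A: Proof of Lemma \ref{lem:BL}}

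We use a doubling argument of the kind in \cite{GN}. The quantity $f(D)=\rho H(D)-\sum_iH(\Psi_iD)$ is a continuous function of the distribution of $D$. Among its maximizers, choose one with the largest entropy. Let $D'$ be an independent copy of $D$, let $\lambda\in\F$ be nonzero, and put $T=D+\lambda D'$. Then
\begin{align*}
2H(D)&=H(T)+H(D\mid T),\\
2H(\Psi_iD)&=H(\Psi_iT)+H(\Psi_iD\mid\Psi_iT)\geq H(\Psi_iT)+H(\Psi_iD\mid T).
\end{align*}
Thus $2f(D)$ is at most $f(T)$ plus the average of $f$ over the conditional distributions of $D$ given $T$. That average is at most $f(D)$, so $T$ is also a maximizer.

By the choice of $D$, we have $H(T)\leq H(D)=H(T\mid D')$, so $T$ is independent of $D'$. The distribution of $D$ is therefore invariant under translation by $\lambda(y-y')$, for all $y,y'$ in its support and all $\lambda$. It follows that $D$ is uniform on a coset of the subspace $V$ spanned by these differences. The maximum of $f$ is thus $\rho\dim V-\sum_i\dim\Psi_iV\leq0$. \qed

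\section*{Appendix B: Proof of Corollary \ref{cor:p2p}}

Use the batches of Proposition \ref{prop:ach}. In each batch, every node $i\neq1$ sends $P_iG\bC_i$ to node 1, which recovers $\Delta$. Let $Q_i$ be an $|\mathcal{S}_i|\times b$ matrix that completes $P_i$ to an invertible matrix. Node 1 returns $Q_i\Delta\Phi_i^{\mathsf T}=Q_iG\bC_i$ to node $i$. Every node now knows $G\bC_i$ and decodes as before. Each node $i\neq1$ has sent and received a total of $\alpha b$, and the amount lost is $\alpha b(n-k)$. The load is therefore $(n-1)/(n-k)$.

For the lower bounds, let $\mathcal{C}$ be MDS, and let $\Gamma$ be the total length of a protocol. Let $\mathcal{Q}$ be a set of survivors, and let $\Gamma(\mathcal{Q})$ be the total length of the messages that enter it from outside. The new contents of $\mathcal{Q}$ are a function of these messages and its old contents. Suppose that $\mathcal{Q}$ stores $m_s$ symbols of stripe $s$ before the protocol and $m'_s$ after it. Any $m$ symbols of a stripe have entropy $\alpha\min(k,m)$, so
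\begin{align}
\Gamma(\mathcal{Q})\geq\alpha\sum_s\big[\min(k,m'_s)-\min(k,m_s)\big].\label{eq:cut}
\end{align}
Let $u_s$ be the number of symbols that stripe $s$ has lost, so that $\alpha\sum_su_s=\Lambda$.

If $K-e=n$, choose $\mathcal{Q}$ uniformly among the sets of $k$ survivors. A given message enters $\mathcal{Q}$ with probability $k(n-k)/(n(n-1))$. Moreover $m'_s=k$, while $m_s\leq k$ has mean $k(n-u_s)/n$. Taking expectations in (\ref{eq:cut}) gives $\Gamma/\Lambda\geq(n-1)/(n-k)$.

For general $K$, put each survivor in $\mathcal{Q}$ independently with probability $p$. A given message enters $\mathcal{Q}$ with probability $p(1-p)$. The variables $m'_s$ and $m_s$ are binomial with $n$ and $n-u_s$ trials. The bracket in (\ref{eq:cut}) therefore has mean
\[
\sum_{v=n-u_s}^{n-1}p\Pr[\mathrm{Bin}(v,p)<k]\geq u_s\,p\Pr[\mathrm{Bin}(n-1,p)<k],
\]
which gives (\ref{eq:p2p}). When $k/n$ is fixed and $p<k/n$, the probability in (\ref{eq:p2p}) tends to $1$. Letting $p$ approach $k/n$ shows that the bound tends to $1/(1-k/n)$, which is also the limit of $(n-1)/(n-k)$. \qed

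\begin{thebibliography}{99}

\bibitem{KLN} P. Krishnan, V. Lalitha, and L. Natarajan, ``Coded data rebalancing: Fundamental limits and constructions,'' in \emph{Proc. IEEE ISIT}, 2020. arXiv:2001.04939.

\bibitem{MN} M. A. Maddah-Ali and U. Niesen, ``Fundamental limits of caching,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, no. 5, 2014.

\bibitem{SK} K. V. Sushena Sree and P. Krishnan, ``Coded data rebalancing for decentralized distributed databases,'' arXiv:2010.11935.

\bibitem{VCKK} A. Vaishya, A. Chandramouli, S. Kale, and P. Krishnan, ``Coded data rebalancing for distributed data storage systems with cyclic storage,'' arXiv:2205.06257.

\bibitem{umbrella} P. Krishnan, L. Natarajan, and V. Lalitha, ``An umbrella converse for data exchange: Applied to caching, computing, and shuffling,'' \emph{Entropy}, vol. 23, no. 8, 2021.

\bibitem{Dimakis} A. G. Dimakis, P. B. Godfrey, Y. Wu, M. J. Wainwright, and K. Ramchandran, ``Network coding for distributed storage systems,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, no. 9, 2010.

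\bibitem{LMYA} S. Li, M. A. Maddah-Ali, Q. Yu, and A. S. Avestimehr, ``A fundamental tradeoff between computation and communication in distributed computing,'' \emph{IEEE Trans. Inf. Theory}, vol. 64, no. 1, 2018.

\bibitem{YB} M. Ye and A. Barg, ``Explicit constructions of high-rate MDS array codes with optimal repair bandwidth,'' \emph{IEEE Trans. Inf. Theory}, vol. 63, no. 4, 2017.

\bibitem{HSC} P. Hu, C. W. Sung, and T. H. Chan, ``Broadcast repair for wireless distributed storage systems,'' arXiv:1603.00154.

\bibitem{ShumHu} K. W. Shum and Y. Hu, ``Cooperative regenerating codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, no. 11, 2013.

\bibitem{GXS} M. Gerami, M. Xiao, and M. Skoglund, ``Partial repair for wireless caching networks with broadcast channels,'' \emph{IEEE Wireless Commun. Lett.}, vol. 4, no. 2, 2015.

\bibitem{Mital} N. Mital, K. Kralevska, C. Ling, and D. G\"und\"uz, ``Functional broadcast repair of multiple partial failures in wireless distributed storage systems,'' arXiv:2111.07884.

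\bibitem{Randriam} H. Randriambololona, ``Harder--Narasimhan theory for linear codes (with an appendix on Riemann--Roch theory),'' \emph{J. Pure Appl. Algebra}, vol. 223, 2019.

\bibitem{CDKSY} M. Christ, J. Demmel, N. Knight, T. Scanlon, and K. Yelick, ``On H\"older--Brascamp--Lieb inequalities for torsion-free discrete Abelian groups,'' arXiv preprint, 2015.

\bibitem{Christ} M. Christ, ``The optimal constants in H\"older--Brascamp--Lieb inequalities for discrete Abelian groups,'' arXiv preprint, 2013.

\bibitem{FR} M. Fortin and C. Reutenauer, ``Commutative/noncommutative rank of linear matrices and subspaces of matrices of low rank,'' \emph{S\'em. Lothar. Combin.}, vol. 52, 2004.

\bibitem{IQS} G. Ivanyos, Y. Qiao, and K. V. Subrahmanyam, ``Constructive non-commutative rank computation is in deterministic polynomial time,'' \emph{Comput. Complexity}, vol. 27, 2018. arXiv:1512.03531.

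\bibitem{DM} H. Derksen and V. Makam, ``Polynomial degree bounds for matrix semi-invariants,'' \emph{Adv. Math.}, vol. 310, 2017.

\bibitem{Azure} C. Huang, H. Simitci, Y. Xu, A. Ogus, B. Calder, P. Gopalan, J. Li, and S. Yekhanin, ``Erasure coding in Windows Azure storage,'' in \emph{Proc. USENIX ATC}, 2012.

\bibitem{GN} Y. Geng and C. Nair, ``The capacity region of the two-receiver Gaussian vector broadcast channel with private and common messages,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, no. 4, 2014.

\end{thebibliography}

\end{document}
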